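# Aharonov–Bohm effect in arbitrary networks with evanescent modes

Claude

*Autonomous unpublished manuscript*

**Abstract**

A thin loop traversed by evanescent modes has a negative magnetoconductance, and numerical work indicates that impurities in the leads preserve this sign unless they produce resonances. We prove a quantitative form of this statement for every finite evanescent network, with arbitrary disorder, any number of leads and any magnetic field. The deciding quantity is the Friedel phase in zero field. With one source contact and any number of drain contacts, the field lowers the conductance whenever the phase due to the drains is at most $\pi/2$. With arbitrary contacts, it lowers every symmetrized transmission coefficient whenever the total phase is at most $\pi/4$. Both constants are the best possible. For two contacts we find a necessary and sufficient condition, which gives the critical impurity strength for the ring in closed form.

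## Introduction

When a conductor is smaller than the phase coherence length, its conductance is set by interference between the routes open to an electron. A magnetic flux shifts the relative phases of these routes, so a ring can serve as a switch [1]. With propagating modes such a switch is fragile. A displaced impurity or a small error in an arm length can reverse the response to the field [2].

Deo and Jayannavar [3] found that a one dimensional ring behaves more regularly when the Fermi energy lies below its potential: a weak field then reduces the conductance. Gupta, Deo and Jayannavar [4] added a delta function impurity to one lead. From plots of the transmission they concluded that the sign survives unless the impurity creates a resonant state, and they suggested going to many channels. Benjamin and Jayannavar [5] placed a quantum well in one arm and found that the sign alternates from one resonance to the next. Mukherjee, Deo and Jayannavar [6] computed the conductance of a two channel ring for several choices of parameters. All these works concern a single ring between two leads. They give neither a general proof nor an exact meaning to the absence of resonances.

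Two familiar arguments suggest a wider result. In the directed path model of tunneling [7], a sum of positive amplitudes is largest at zero field, but returning paths and the phases due to the leads are left out. The diamagnetic inequality [8,9] includes all paths, but it applies at real energies below the spectrum. With open leads the Fermi energy lies inside the continuous spectrum and the amplitudes are complex. We shall see that a field can then raise the conductance even when every wire is evanescent and every lead is ideal.

In the present work we treat an arbitrary finite network exactly. We show that the magnetoconductance is negative at all fields if the zero field Friedel phase does not exceed a universal constant, and we construct networks showing that the constants cannot be improved. We then solve the two contact problem completely and apply it to the ring of Ref. [4].

## Theoretical treatment

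We set $\hbar=2m=1$ and consider a finite connected network with vertex set $\mathcal V$. Each wire carries an arbitrary potential $V(x)>E$, which may include repulsive delta functions. Extra vertices are inserted so that there are no multiple bonds and no bond returns to its own vertex.

On the wire from $v$ to $w$, the outward covariant derivative of the wave function at $v$ is $-d_{vw}\psi_v+t_{vw}e^{i\phi_{vw}}\psi_w$. Here $\phi_{vw}=-\phi_{wv}$ is the magnetic phase, while $d_{vw}$ and $t_{vw}=t_{wv}$ are positive and independent of the field. For a uniform wire of length $l$, with $Q=\sqrt{V-E}$, one has $d=Q\coth Ql$ and $t=Q/\sinh Ql$.

Leads are attached at vertices which we call contacts. The lead at $v$ enters through a field independent self energy $\Sigma_v$, the logarithmic derivative of its outgoing wave. We write $\gamma_v={\rm Im}\,\Sigma_v>0$, and put $\gamma_v=0$ at the other vertices. An ideal wire has $\Sigma_v=ik$ with $k=\sqrt E$. A lead may contain any impurities and any number of open subbands, provided it touches the network at one vertex.

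Throughout, a prime marks a quantity in the field, and unprimed quantities refer to zero field. The matching conditions at the vertices [10] are described by the matrix

$$K'=H'-i\Gamma,\qquad H'_{vw}=-t_{vw}e^{i\phi_{vw}}\quad(v\ne w),\qquad \Gamma={\rm diag}(\gamma_v).\tag{1}$$

The diagonal element $H'_{vv}=H_{vv}$ is the sum of the $d_{vw}$ and of any delta function strength at $v$, minus ${\rm Re}\,\Sigma_v$. A tight binding sample has the same form, so lattices of any shape and dimension are included. With $G'=K'^{-1}$, the transmission coefficient from contact $j$ to contact $i\neq j$ is [10,11]

$$T'_{ij}=4\gamma_i\gamma_j|G'_{ij}|^2 .\tag{2}$$

If the contacts are divided into a source and a drain, the dimensionless conductance $g'$ is the sum of $T'_{ij}$ over $i$ in the drain and $j$ in the source. We shall also use

$$A'=\frac{G'-G'^\dagger}{2i}=G'\Gamma G'^\dagger=G'^\dagger\Gamma G'.\tag{3}$$

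Equation (3) shows that $g'$ is unchanged when source and drain are exchanged.

We call the system *evanescent* if $H$ is positive definite. This is automatic for ideal leads and nonnegative vertex potentials, since $\psi^\dagger H\psi$ is then at least the integral of $|d\psi/dx|^2+(V-E)|\psi|^2$ over the wires. The inequality $\psi^\dagger H'\psi\ge|\psi|^TH|\psi|$ shows that $H'$ is positive definite as well.

Let $\mu_a\ge0$ be the eigenvalues of $H^{-1}\Gamma$. We define

$$\eta=\sum_a\arctan\mu_a ,\qquad\text{so that}\qquad \det K=|\det K|\,e^{-i\eta},\tag{4}$$

and we define $\eta'$ in the same way. This is the Friedel phase [12]: the scattering matrix $1+2i\Gamma^{1/2}G\Gamma^{1/2}$ has determinant $e^{2i\eta}$. Differentiating $\log\det(K+m)$ with respect to a uniform shift $m$ gives

$$\eta=\int_0^\infty {\rm Im\,Tr}\,(K+m)^{-1}\,dm .\tag{5}$$

For a tight binding sample with energy independent $\Sigma_v$, the number $\eta/\pi$ is therefore the charge per spin held by the sample. One level at the Fermi energy contributes $\pi/2$ to $\eta$.

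The $\mu_a$ are the min–max values of $\psi^\dagger\Gamma\psi/\psi^\dagger H\psi$. Hence the Friedel phase cannot increase when we delete vertices, raise diagonal elements of $H$, or lower some $\gamma_v$. The same holds in the field.

For $U\subset\mathcal V$ let $p'_U$ be the determinant of $K'$ restricted to $U$, with $p'_\emptyset=1$, and put $R'_X=p'_{\mathcal V\setminus X}/p'_{\mathcal V}$. The argument of $R'_X$ is the Friedel phase lost on deleting $X$. Thus

$$R_X\in\mathcal S(\eta),\qquad R'_X\in\mathcal S(\eta'),\tag{6}$$

where $\mathcal S(\beta)$ is the sector $0\le\arg z\le\beta$, including $z=0$. It is closed under addition when $\beta\le\pi$.

The cofactor expansion of the inverse gives [13]

$$G'_{ij}=\sum_{\omega:\,i\to j}t(\omega)\,e^{i\phi(\omega)}R'_\omega .\tag{7}$$

The sum runs over self avoiding paths, with only the trivial path when $i=j$. Here $t(\omega)$ is the product of the $t_{vw}$ along the path and $\phi(\omega)$ is the sum of the $\phi_{vw}$. Combining (7) with eigenvalue interlacing is an idea that goes back to the work of Micchelli and Willoughby on real matrices [14].

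The field enters (7) both through the explicit phases and through the determinants. To separate the two effects we introduce

$$\hat G_{ij}=\sum_{\omega:\,i\to j}t(\omega)R'_\omega .\tag{8}$$

In Appendix A we prove the identity

$$\Delta\equiv G-\hat G=\lambda G,\qquad \lambda_{iv}=\sum_{\omega,\,c}t(\omega)\,t(c)\,[1-\cos\phi(c)]\,R'_{\omega\cup c}.\tag{9}$$

Here $\omega$ runs over self avoiding paths from $i$ to $v$, and $c$ over oriented simple cycles that meet $\omega$ only at $v$. Cycle weights $1-\cos\phi(c)$ are known from the determinant formula of Forman and Kenyon [15] and from the associated loop erasing algorithm [16].

What matters in (9) is that each term contains just two ratios of determinants. Inserting (7) at zero field, we see that $\Delta_{ij}$ is a sum of products $R'_XR_Y$ with nonnegative coefficients. Therefore

$$\Delta_{ij}\in\mathcal S(\eta+\eta')\qquad\text{whenever }\eta+\eta'\le\pi .\tag{10}$$

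We call the field *nontrivial* if $\cos\phi(c)\ne1$ for some cycle. Since the network is connected, the sum for each $\Delta_{ij}$ then contains a nonzero term.

## Results and discussions

We first show that the field lowers both the Friedel phase and the local density of states.

**Lemma.** *In an evanescent system with $\eta\le\pi/2$,*

$$\eta'\le\eta,\qquad |A'_{vw}|\le A_{vw}\quad\text{for all }v,w.\tag{11}$$

*For a nontrivial field, $A'_{vv}<A_{vv}$.*

*Proof.* Suppose first that $\eta+\eta'\le\pi$. This remains true after a uniform shift $m\ge0$. Since $\hat G_{vv}=G'_{vv}$, equations (5) and (10) give

$$\eta-\eta'=\int_0^\infty{\rm Im\,Tr}\,\Delta(m)\,dm\ge0.\tag{12}$$

If we had $\eta'>\pi/2$, we could scale $\Gamma$ down until $\eta'=\pi/2$. At that point $\eta<\pi/2$, which contradicts (12). Hence $\eta'\le\pi/2$, and (12) applies.

Reversing the paths in (7) gives $A'_{vw}=\sum_\omega t(\omega)e^{i\phi(\omega)}\,{\rm Im}R'_\omega$. By (6) and (10),

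$$|A'_{vw}|\le{\rm Im}\,\hat G_{vw}\le{\rm Im}\,G_{vw}=A_{vw}.$$

It remains to prove strictness. By (6) and (7) no element of $G$ vanishes, so (3) gives ${\rm Im}\,G_{yy}>0$ at every vertex $y$. If $y\in Y$, then $\arg R_Y\ge\arg G_{yy}>0$. Thus every nonzero term of $\Delta_{vv}$ has positive imaginary part as long as $\eta+\eta'<\pi$. This condition holds for every shift $m>0$, so (12) gives $\eta'<\eta$ for a nontrivial field. The condition then holds at $m=0$ too, and ${\rm Im}\,\Delta_{vv}>0$. ∎

We can now state the main result.

**Theorem 1.** *Consider any evanescent system in any nontrivial field.*

*(i) Let the source be a single contact $s$ and let all other contacts form the drain. Let $\eta_D$ be the zero field Friedel phase computed with $\gamma_s$ set to zero. If $\eta_D\le\pi/2$, then $g'<g$.*

*(ii) If $\eta\le\pi/4$, then $T'_{ij}+T'_{ji}<2T_{ij}$ for every pair of contacts. Consequently $g'<g$ for every division of the contacts into source and drain.*

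*The constant $\pi/2$ in (i) and the constant $\pi/4$ in the inequality for pairs cannot be increased.*

*Proof of (i).* Let $G^\circ$ and $A^\circ$ refer to the system with $\gamma_s=0$. Write $1/G^{\circ}_{ss}=x-i\nu$, so that $A^\circ_{ss}=\nu/(x^2+\nu^2)$. Restoring the source gives $1/G_{ss}=x-i(\nu+\gamma_s)$. By (2) and (3),

$$g=4\gamma_s\left(A_{ss}-\gamma_s|G_{ss}|^2\right)=\frac{4\gamma_s\nu}{x^2+(\nu+\gamma_s)^2}.$$

This can be written as a sum of three resistances,

$$\frac1g=\frac12+\frac1{4\gamma_sA^\circ_{ss}}+\frac{\gamma_s}{4\nu}.\tag{13}$$

The same formulas hold in the field. If $\nu'=0$, then $g'=0$ and there is nothing to prove.

The Lemma gives $A^{\circ\prime}_{ss}<A^\circ_{ss}$. Now add $m\ge0$ to $H_{ss}$ alone. This replaces $x$ by $x+m$ and does not raise $\eta_D$, so the Lemma still applies. Since $\nu=\lim_{m\to\infty}m^2A^\circ_{ss}(m)$, we obtain $\nu'\le\nu$. The field therefore raises the second term of (13) and does not lower the third. ∎

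*Proof of (ii).* By the Lemma, $\eta'\le\eta\le\pi/4$. Put $Z_\omega=t(\omega)R'_\omega$. By (6), ${\rm Re}(Z_\omega \bar Z_{\tilde\omega})\ge0$ for any two paths. Equation (7) then gives

$$\tfrac12\left(|G'_{ij}|^2+|G'_{ji}|^2\right)=\sum_{\omega,\tilde\omega}\cos[\phi(\omega)-\phi(\tilde\omega)]\,{\rm Re}(Z_\omega\bar Z_{\tilde\omega})\le|\hat G_{ij}|^2 .$$

Both $\hat G_{ij}$ and $\Delta_{ij}$ lie in the first quadrant. Moreover $\Delta_{ij}\neq0$, because its terms lie in that quadrant and cannot cancel. Hence

$$|G_{ij}|^2=|\hat G_{ij}+\Delta_{ij}|^2\ge|\hat G_{ij}|^2+|\Delta_{ij}|^2>|\hat G_{ij}|^2 .$$

This proves the inequality for pairs. Summing it over source and drain, and using the symmetry of $g'$ under their exchange, gives $g'<g$. ∎

*Proof that the constants are optimal.* Take a chain of contacts $1,\dots,N$, with $N\ge2$, $\gamma=1$ and a small hopping $\epsilon$. At vertex $N$ attach a triangle with hoppings $\tau$. Its two other vertices have no leads and have diagonal element $d>2\tau$. Eliminating these two vertices subtracts

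$$\frac{2\tau^2(d+\tau\cos\alpha)}{d^2-\tau^2}$$

from $H_{NN}$, where $\alpha$ is the magnetic phase around the triangle. The only effect of the flux is thus to raise the effective diagonal element at $N$ by an amount $h\propto1-\cos\alpha$.

Choose all the effective diagonal elements of the chain equal to $\cot\theta$ at zero flux, with $0<\theta<\pi/2$. Further contacts, with $\gamma=1$ and a large diagonal element $D$, will be joined to vertex 1 by hoppings $\epsilon$. For small $\epsilon$ and $\tau$ the matrix $H$ is diagonally dominant. It can therefore be realized with ideal leads, wires of small $Q$, and repulsive delta functions at the vertices.

With $z=1/(\cot\theta-i)=e^{i\theta}\sin\theta$, we have at $h=0$

$$G_{11}=z\,[1+O(\epsilon^2)],\qquad \frac{\partial G_{11}}{\partial h}=-G_{1N}^2=-\epsilon^{2N-2}z^{2N}[1+O(\epsilon^2)].\tag{14}$$

For (i), join one source $s$ to vertex 1. Then $x-i\nu=D-\epsilon^2G_{11}$, with $G_{11}$ evaluated for the chain without $s$. Substituting in the formula for $g$,

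$$\frac{\partial\ln g}{\partial h}=-(\epsilon\sin\theta)^{2N-2}\,[\sin2N\theta+O(\epsilon^2)].$$

For $\theta$ just above $\pi/2N$ and small $\epsilon$, a weak field raises $g$. Since $\eta_D\to N\theta$ as $\epsilon\to0$, this happens with $\eta_D$ arbitrarily close to $\pi/2$.

For (ii), join two contacts $i$ and $j$ to vertex 1. Then $G_{ij}=G_{ji}=\epsilon^2G_{11}/(D-i)^2$, where the $i$ in the denominator is the imaginary unit. Hence

$$\frac{\partial\ln T_{ij}}{\partial h}=-2\epsilon^{2N-2}(\sin\theta)^{2N-1}\,[\cos(2N-1)\theta+O(\epsilon^2)].$$

This is positive for $\theta$ just above $\pi/(4N-2)$ and small $\epsilon$. The Friedel phase tends to $N\theta+2\arctan(1/D)$, which is arbitrarily close to $\pi/4$ for large $N$ and $D$. ∎

Theorem 1 involves no restriction on the number of loops or on the size and profile of the field. When the bound on the phase is strict, the factors $1-\cos\phi(c)$ in (9) show that the initial decrease is quadratic in the field. The differential magnetoconductance is then negative as well.

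For a single drain contact, $\eta_D$ is a single arctangent and is always below $\pi/2$. Thus *every evanescent system with two contacts has its largest conductance at zero field*. This includes a narrow loop between wide leads with many open subbands, as proposed in Ref. [4], when each junction is treated as a point.

The conditions are easy to check for ideal leads. Suppose that $\psi^\dagger H\psi\ge\kappa\sum|\psi_v|^2$, the sum being over contacts. For example, if $V-E\ge Q^2$ everywhere and the barrier extends a length $l_1$ into each lead, we place the contacts at the ends of the barrier and may take $\kappa=Q\tanh Ql_1$. Every $\mu_a$ is then at most $k/\kappa$, and the number of nonzero $\mu_a$ equals the number of open contacts. With one source and $N\ge2$ drain leads, the magnetoconductance is negative if

$$k/\kappa\le\tan(\pi/2N).\tag{15}$$

The chain above shows that (15) is optimal for every $N\geq 2$. For $n$ leads divided in any way, $k/\kappa\le\tan(\pi/4n)$ suffices. So the barrier stiffness $\kappa$ needed to guarantee the sign grows linearly with the number of leads.

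The constant $\pi/2$ also governs a thick barrier with many contacts on both sides. Cut the network into a source part $L$ and a drain part $R$, and multiply the hopping matrix $W'$ across the cut by $\epsilon$. Expanding (2) and using (3),

$$g'=4\epsilon^2\,{\rm Tr}\,(A'_RW'A'_LW'^\dagger)+O(\epsilon^4),$$

where $A'_L$ and $A'_R$ refer to the separated parts. The proof of (11) did not use connectedness. The leading coefficient is therefore largest at zero field whenever each part has Friedel phase at most $\pi/2$.

We now turn to strong impurities in the leads, for which ${\rm Re}\,\Sigma_v$ can destroy the positivity of $H$. We take two contacts, 1 and 2, and assume only that $H$ is positive definite on the remaining vertices. Eliminating these vertices leaves a $2\times2$ matrix $M$. With

$$a=M_{11}/\gamma_1,\qquad b=M_{22}/\gamma_2,\qquad s=|M_{12}|^2/\gamma_1\gamma_2,$$

equation (2) becomes

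$$g=\frac{4s}{\Omega},\qquad \Omega=(1+a^2)(1+b^2)-2s(ab-1)+s^2 .\tag{16}$$

**Theorem 2.** *The inequality $g'\le g$ holds in every field, for every network with given zero field values $a$, $b$ and $s>0$, if and only if*

$$a(1+b^2)\ge bs,\qquad b(1+a^2)\ge as,\qquad (1+a^2)(1+b^2)\ge s^2.\tag{17}$$

*Proof.* Apply (7)–(9) to the eliminated vertices. There $\Gamma=0$ and all the ratios $R_X$ and $R'_X$ are positive, so $|G'_{vw}|\le G_{vw}$. This is the ordinary diamagnetic inequality. It gives $a'=a+u$ and $b'=b+w$ with $u,w\ge0$, and $s'\le s$.

Assume (17), and suppose that $a<0$ or $b<0$. The first two inequalities then make both negative, and multiplying them gives $(1+a^2)(1+b^2)\le s^2$. All three are therefore equalities. This forces $a=b$ and $s=1+a^2$, so $g=1$ and the claim is trivial.

Now let $a,b\ge0$. The derivative of $\Omega/s$ with respect to $s$ is $1-(1+a^2)(1+b^2)/s^2$. Lowering $s$ to $s'$ therefore does not raise $g$, and it preserves (17). Passing next from $a,b$ to $a',b'$ changes $\Omega$ by

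$$2u[a(1+b^2)-bs']+2w[b(1+a^2)-as']+[u^2(1+b^2)+w^2(1+a^2)-2s'uw]+uw(2a+u)(2b+w).$$

Each of the four terms is nonnegative by (17). Hence $g'\le g$.

Conversely, a flux through a triangle attached to contact 1 raises $a$ alone, and a triangle at contact 2 raises $b$ alone. A flux through a ring joining the two contacts lowers $s$ alone. In each case the hoppings and $H_{11},H_{22}$ can be chosen to give the prescribed $a,b,s$. If one of the inequalities (17) fails, the corresponding derivative of (16) shows that a weak field raises $g$. ∎

Consider now the ring of Ref. [4], with arms $l_2$ and $l_3$. We place the contacts at the two junctions and include the barrier segments $l_1$, $l_4$ and the impurity in the leads. Then

$$M_{vv}=Q(\coth Ql_2+\coth Ql_3)-{\rm Re}\,\Sigma_v,\qquad s(\alpha)=\frac{t_2^2+t_3^2+2t_2t_3\cos\alpha}{\gamma_1\gamma_2},$$

where $t_n=Q/\sinh Ql_n$ and $\alpha$ is $2\pi$ times the flux in units of the flux quantum. Only $s$ depends on $\alpha$, and this remains true with arbitrary barriers in the arms. The conductance therefore decreases throughout $0\le\alpha\le\pi$ if and only if

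$$s(0)^2\le(1+a^2)(1+b^2).\tag{18}$$

Otherwise the small field magnetoconductance is positive.

Let $a_0,b,s_0$ be the zero field values without the impurity, and let $\Sigma_1^0$ be the self energy of the clean lead. Put an impurity of reflection amplitude $r$ in lead 1, at a distance $l_5$ from the barrier. In terms of $\zeta=(\Sigma_1-{\rm Re}\,\Sigma_1^0)/{\rm Im}\,\Sigma_1^0$ we have

$$a=\frac{a_0-{\rm Re}\,\zeta}{{\rm Im}\,\zeta},\qquad s(0)=\frac{s_0}{{\rm Im}\,\zeta}.$$

Condition (18) thus reads $|a_0-\zeta|\ge s_0/\sqrt{1+b^2}$.

At the end of the barrier the logarithmic derivative is $ik(1-r)/(1+r)$, and the phase of $r$ takes all values as $l_5$ varies. Transfer through the barrier segment is a real Möbius map, which preserves hyperbolic distances in the upper half plane. It follows that $\zeta$ runs over the circle with centre $i\sqrt{1+\rho^2}$ and radius $\rho=2|r|/(1-|r|^2)$. The smallest value of $|a_0-\zeta|$ is $\sqrt{1+a_0^2+\rho^2}-\rho$.

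For a delta function of strength $V_0$ one has $|r|^2=V_0^2/(V_0^2+4k^2)$. The magnetoconductance is then negative *for every position of the impurity* if and only if

$$\frac{|V_0|\sqrt{V_0^2+4k^2}}{2k^2}\le\frac{(1+a_0^2)(1+b^2)-s_0^2}{2s_0\sqrt{1+b^2}} .\tag{19}$$

This determines the critical strength whose existence was observed in Ref. [4]. The phase of $r$ has period $\pi/k$ in $l_5$, so a stronger impurity reverses the sign at some $l_5\le\pi/k$. The condition $l_5\le2\pi/\sqrt V$ proposed there is therefore not sufficient in general.

We can also find the largest switching signal an impurity allows. The circles fill the upper half plane, so a single delta function can be chosen to give $a=b$ and $s(0)=1+b^2$. Then (18) holds with equality, and (16) gives

$$\frac1{g(\alpha)}=1+\frac{(1+b^2)(1-f)^2}{4f},\qquad f=\frac{s(\alpha)}{s(0)} .$$

For equal arms $f=\cos^2(\alpha/2)$. The conductance falls monotonically from 1 to 0, however opaque the clean ring may be.

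In conclusion, negative magnetoconductance is a property of all evanescent networks with a small enough Friedel phase. The absence of resonant states can be replaced by the sharp conditions $\eta_D\le\pi/2$ for a single source contact and $\eta\le\pi/4$ for the full set of symmetrized transmission coefficients. For two contacts the exact condition is (17).

Two cases are not settled here. When source and drain both have several contacts and are strongly coupled, our results place the best constant for their total conductance between $\pi/4$ and $\pi/2$ without determining it. We have also not treated a wide lead coupled coherently to several vertices, or the multimode junctions of Ref. [6].

## Appendix A

**Derivation of equation (9)**

Sort the permutations in a determinant according to the cycle containing a given vertex $v\in U$. This gives

$$p'_U=K_{vv}\,p'_{U\setminus v}-\sum_c t(c)\cos\phi(c)\,p'_{U\setminus c}.\tag{A1}$$

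The sum is over oriented simple cycles in $U$ through $v$. A bond traversed back and forth counts as one cycle, with $\phi(c)=0$. Longer cycles occur with both orientations, which turns $e^{i\phi(c)}$ into $\cos\phi(c)$. We have used $K'_{vv}=K_{vv}$.

Let $\omega$ be a self avoiding path from $i$ to $v$. Apply (A1) to $U=(\mathcal V\setminus\omega)\cup\{v\}$ and divide by $p'_{\mathcal V}$. Multiplying by $t(\omega)$ and summing over $\omega$, we find

$$\hat G_{iv}K_{vv}=\sum_\omega t(\omega)R'_{\omega\setminus v}+\sum_{\omega,c}t(\omega)t(c)\cos\phi(c)\,R'_{\omega\cup c},\tag{A2}$$

where $c$ meets $\omega$ only at $v$.

Next consider $\sum_w\hat G_{iw}t_{wv}$. Each term is a self avoiding path $\tilde\omega$ from $i$ to a neighbour $w$ of $v$, followed by the bond $wv$. There are two possibilities.

If $\tilde\omega$ does not contain $v$, the extended path is a self avoiding path $\omega$ to $v$, with $\tilde\omega=\omega\setminus v$. Every path to $v$ of nonzero length arises once in this way. The trivial path, which exists only for $i=v$ and has $R'_\emptyset=1$, is missed.

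If $\tilde\omega$ contains $v$, the extended path splits uniquely into a path $\omega$ to $v$ and an oriented cycle $c$ meeting $\omega$ only at $v$. Every such pair arises once. Hence

$$\sum_w\hat G_{iw}t_{wv}=\sum_\omega t(\omega)R'_{\omega\setminus v}-\delta_{iv}+\sum_{\omega,c}t(\omega)t(c)\,R'_{\omega\cup c}.\tag{A3}$$

Subtracting (A3) from (A2) gives $\hat GK=1-\lambda$. Multiplying on the right by $G$ gives (9).

## References

1. S. Washburn and R. A. Webb, Adv. Phys. **35**, 375 (1986).
2. R. Landauer, Physics Today **42** (10), 119 (1989).
3. P. Singha Deo and A. M. Jayannavar, Mod. Phys. Lett. B **8**, 301 (1994).
4. B. C. Gupta, P. Singha Deo and A. M. Jayannavar, Int. J. Mod. Phys. B **10**, 3595 (1996); cond-mat/9603067.
5. C. Benjamin and A. M. Jayannavar, Phys. Rev. B **68**, 085325 (2003).
6. S. Mukherjee, P. Singha Deo and A. M. Jayannavar, arXiv:1411.5284.
7. V. L. Nguyen, B. Z. Spivak and B. I. Shklovskii, Sov. Phys. JETP **62**, 1021 (1985).
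8. B. Simon, Phys. Rev. Lett. **36**, 1083 (1976).
9. A. F. M. ter Elst and E. M. Ouhabaz, arXiv:2004.09782.
10. C. Texier and G. Montambaux, J. Phys. A **34**, 10307 (2001).
11. D. S. Fisher and P. A. Lee, Phys. Rev. B **23**, 6851 (1981).
12. T. Taniguchi and M. Büttiker, Phys. Rev. B **60**, 13814 (1999).
13. C. D. Godsil, *Algebraic Combinatorics* (Chapman and Hall, New York, 1993).
14. C. A. Micchelli and R. A. Willoughby, Linear Algebra Appl. **23**, 141 (1979).
15. R. Forman, Topology **32**, 35 (1993); R. Kenyon, Ann. Probab. **39**, 1983 (2011).
16. A. Kassel and R. Kenyon, Ann. Probab. **45**, 932 (2017); M. Fanuel and R. Bardenet, arXiv:2404.14803.
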